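\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\inj}{\chi'_{\rm inj}}
\newenvironment{proofclaim}{\noindent\emph{Proof.} }{\hfill$\blacklozenge$\par\medskip}

\begin{document}

\begin{frontmatter}

\title{Injective edge-coloring of subcubic graphs with six colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge-coloring is \textit{injective} if two edges receive distinct colors whenever a third edge joins an end-vertex of one to an end-vertex of the other. Equivalently, every color class is an induced star forest. Ferdjallah, Kerdjoudj, and Raspaud conjectured that six colors suffice for every graph with maximum degree $3$. The best general bound so far, due to Kostochka, Raspaud, and Xu, was seven. We prove the conjecture. The bound is attained by $K_4$ and by the $3$-prism.
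\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Two edges $e$ and $f$ of a graph $G$ \textit{conflict} if there is a third edge $g$ such that $e$, $g$, $f$, in this order, form a path or a triangle. An \textit{injective edge-coloring} of $G$ assigns distinct colors to conflicting edges, and the least number of colors in such a coloring is the \textit{injective chromatic index} $\inj(G)$. The coloring need not be proper. Its color classes are induced star forests, whereas those of a strong edge-coloring are induced matchings. The notion was introduced by Cardoso, Cerdeira, Cruz, and Dominic~\cite{CCCD} and, under the name of induced star arboricity, by Axenovich, D\"orr, Rollin, and Ueckerdt~\cite{ADRU}.

We consider \textit{subcubic graphs}, i.e., graphs with maximum degree at most $3$. In such a graph an edge conflicts with at most eight others. Ferdjallah, Kerdjoudj, and Raspaud~\cite{FKR} showed that eight colors always suffice, and they proposed the following in 2019.

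\begin{conjecture}[Ferdjallah, Kerdjoudj \& Raspaud~\cite{FKR}]
\label{conj:main}
Every subcubic graph $G$ satisfies $\inj(G)\le 6$.
\end{conjecture}

The conjecture has been verified in several classes. Bu and Qi~\cite{BQ} had already obtained six colors when the maximum average degree is less than $18/7$. This threshold was raised to $8/3$ in~\cite{FKR}, where bipartite graphs were settled as well. Dong, Lin, and Lin~\cite{DLL} settled claw-free graphs. The planar case and the best general bound are due to Kostochka, Raspaud, and Xu.

\begin{theorem}[Kostochka, Raspaud \& Xu~\cite{KRX}]
\label{thm:seven}
Every subcubic graph $G$ satisfies $\inj(G)\le 7$. If $G$ is also planar, then $\inj(G)\le 6$.
\end{theorem}

Tian and Wang~\cite{TW} recently improved the general bound for maximum degree at least $4$, but to our knowledge Theorem~\ref{thm:seven} has not been improved. In this paper we confirm Conjecture~\ref{conj:main}.

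\begin{theorem}
\label{thm:main}
Every subcubic graph admits an injective edge-coloring with six colors.
\end{theorem}

The bound is best possible, since both $K_4$ and the $3$-prism need six colors~\cite{FKR,KRX}.

Our proof resembles the approach of Hocquard, Lajou, and Lu\v{z}ar~\cite{HLL} to packing edge-colorings, which builds on work of Gastineau and Togni~\cite{GT}. There, the colors are split into two palettes. A well-chosen set of edges is colored by contracting it and applying Brooks' Theorem, with the complete graph treated separately, and edges lying on paths and cycles are colored from lists. We contract stars instead of single edges. Monochromatic stars were used for bipartite graphs in~\cite{FKR}. They also appear in the planar case of Theorem~\ref{thm:seven}, where the stars end in an independent set and are colored by the Four Color Theorem, while the remaining paths get a palette of their own.

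The main point of our proof is the choice of the independent set. We take a largest set of vertices with pairwise disjoint closed neighborhoods, break ties by a second extremal condition (for a related use of extremal choices, see Liu and Yu~\cite{LY}), and then enlarge the set slightly. After its removal, the conflicts between stars form a subcubic graph, so three colors suffice for the stars. Three other colors are used on the edges incident with the removed set and on some paths and cycles. Two kinds of small components need an additional color, which they borrow from the other palette.

Section~\ref{sec:prel} fixes the notation, Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:conc} lists some remaining problems.

\section{Preliminaries}
\label{sec:prel}

All graphs are finite and simple. We write $N(v)$ for the neighborhood of a vertex $v$ and $N[v]=N(v)\cup\set{v}$. For a set $X$ of vertices, $N[X]$ is the union of the sets $N[v]$ with $v\in X$. A \textit{packing} is a set of vertices whose closed neighborhoods are pairwise disjoint.

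We use the two palettes
$$
P=\set{1,2,3}\qquad\text{and}\qquad Q=\set{4,5,6}.
$$
A partial edge-coloring is \textit{correct at} an edge $pq$ if no color appears both on an edge at $p$ and on an edge at $q$, the edge $pq$ itself being disregarded. Thus an edge-coloring is injective if and only if it is correct at every edge.

The edges conflicting with an edge $pq$ are of two kinds. Those \textit{seen from $p$} are the edges at a vertex $p'\in N(p)\setminus\set{q}$ other than $pp'$, and those \textit{seen from $q$} are defined symmetrically. A color is \textit{forbidden} for an edge if it appears on a conflicting edge.

The only external result we need is the following case of Brooks' Theorem.

\begin{theorem}[Brooks~\cite{Bro}]
\label{thm:brooks}
A subcubic graph with no component isomorphic to $K_4$ has a proper vertex coloring with three colors.
\end{theorem}

Every subcubic graph is a subgraph of a cubic graph: take two copies of it, join the two copies of each vertex of degree less than $3$, and repeat. An injective edge-coloring remains injective on every subgraph. Hence it is enough to prove Theorem~\ref{thm:main} for cubic graphs.

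\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Throughout this section, $G$ is a cubic graph. We first choose the set of vertices to be removed and describe the remaining graph. We then construct the coloring.

\subsection{Auxiliary results}

Choose a packing $I$ of maximum size and, subject to this, such that the set $W=V(G)\setminus N[I]$ induces as few edges as possible. Let $D=N[I]\setminus I$. Every vertex of $D$ has exactly one neighbor in $I$. By the maximality of $I$, every vertex of $W$ has a neighbor in $D$, so $G[W]$ has maximum degree at most $2$.

A vertex $t\notin I$ \textit{replaces} $u\in I$ if $N[t]\cap N[I\setminus\set{u}]=\emptyset$. This holds if $t$ is a neighbor of $u$ whose other two neighbors lie in $W$. It also holds if $t\in W$ and all neighbors of $t$ in $D$ are adjacent to $u$. Since $I$ has maximum size, we have the following.

\begin{observation}
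\label{obs:replace}
If two vertices replace the same vertex of $I$, then their closed neighborhoods intersect.
\end{observation}

A vertex $w\in W$ is \textit{inner} if it has two neighbors in $W$. For an inner vertex $w$, let $v_w$ be its neighbor in $D$, let $u_w$ be the neighbor of $v_w$ in $I$, and let $t_w$ be the third neighbor of $v_w$. Note that $w$ replaces $u_w$. If $t_w\in W$ and $t_w$ is not adjacent to $w$, we call $t_w$ the \textit{partner} of $w$.

\begin{lemma}
\label{lem:cluster}
Suppose that an inner vertex $w_1$ has an inner partner $w_2$. Let $u=u_{w_1}$ and $N(u)=\set{v_1,v_2,v_3}$, where $v_1=v_{w_1}$. Put $S_i=N(v_i)\setminus\set{u}$ and $S=S_1\cup S_2\cup S_3$. Then $S_1$, $S_2$, $S_3$ are disjoint subsets of $W$, and $G[S]$ is a union of components of $G[W]$, each containing $w_1$ or $w_2$. Moreover, a vertex of $S_i$ has no neighbor in $S_i$ and at most one neighbor in $S_j$ for each $j\ne i$.
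\end{lemma}

\begin{proof}
The set $(I\setminus\set{u})\cup\set{v_1}$ is a packing of size $|I|$, and the complement of its closed neighborhood is $W'=(W\setminus\set{w_1,w_2})\cup\set{v_2,v_3}$. Four edges of $G[W]$ meet $\set{w_1,w_2}$. By the choice of $I$, at least four edges of $G[W']$ meet $\set{v_2,v_3}$. As $u\notin W'$, this forces $S_2,S_3\subseteq W\setminus S_1$. In particular, each $v_i$ replaces $u$. An inner vertex of $S_i$ has $v_i$ as its only neighbor in $D$, so it replaces $u$ too. Observation~\ref{obs:replace} now gives:
\begin{equation}
\label{eq:inner}
\text{an inner vertex of $S_i$ has a neighbor in $S_j$ for each $j\neq i$.}
\end{equation}

Suppose that $w_1$ has a neighbor $x\in S_2\cap S_3$. Then $x$ replaces $u$, and $N[x]=\set{x,w_1,v_2,v_3}$ is disjoint from $N[w_2]$, contrary to Observation~\ref{obs:replace}. So, by~\eqref{eq:inner}, the two neighbors of $w_1$ in $W$ are some $x_2\in S_2\setminus S_3$ and $x_3\in S_3\setminus S_2$. In the same way, $w_2$ has neighbors $y_2\in S_2\setminus S_3$ and $y_3\in S_3\setminus S_2$.

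If $x_2=y_2$, then this vertex is inner and has no neighbor in $S_3$, contrary to~\eqref{eq:inner}. Hence $S_2=\set{x_2,y_2}$, and similarly $S_3=\set{x_3,y_3}$. Each of these four vertices has a neighbor in $S_1$. If it has a second neighbor in $W$, then by~\eqref{eq:inner} that neighbor lies in the remaining set $S_j$. The lemma follows.
\end{proof}

We call a set $S$ as in Lemma~\ref{lem:cluster} a \textit{cluster}. Each component of $G[S]$ contains an inner vertex, and any inner vertex of $S$ determines $u$. Hence distinct clusters are disjoint.

Next we enlarge $I$. An inner vertex is \textit{eligible} if it has a partner and lies in no cluster. The partner of an eligible vertex is not inner. Let $A$ be an inclusion-wise maximal set of eligible vertices such that
\begin{center}
$A$ is a packing, and $N[A]$ contains no partner of a vertex of $A$.
\end{center}
Define
$$
U=I\cup A,\qquad F=G-U,\qquad T=W\setminus N[A],\qquad R=\set{t_a : a\in A},\qquad Z=G[T\setminus R].
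$$

The set $U$ is independent. For $a\in A$, the vertex $v_a$ has two neighbors in $U$, namely $a$ and $u_a$, and every other vertex of $F$ has at most one. So the vertices of degree $1$ in $F$ are the vertices $v_a$ with $a\in A$; we call them \textit{leaves}. The vertices of degree $3$ in $F$ are those of $T$. All other vertices of $F$ have degree $2$ in $F$, and from now on the term \textit{$2$-vertex} refers to them.

By the choice of $A$ we have $R\subseteq T$, and $R$ is the set of neighbors of leaves in $F$. No vertex of $R$ is inner, so each has at most one neighbor in $T$. Every cluster is contained in $T$, since it is a union of components of $G[W]$ that avoids $A$. The graph $Z$ is a disjoint union of paths and cycles. A vertex $w$ of degree $2$ in $Z$ is inner, and $v_w$ is a $2$-vertex.

A vertex of $D$ is \textit{plain} if its neighbor in $I$ is none of the vertices $u_a$ with $a\in A$. Every plain vertex is a $2$-vertex.

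\begin{lemma}
\label{lem:A}
The following statements hold.
\begin{itemize}
\item[$(a)$] The vertices $u_a$, $a\in A$, are pairwise distinct.
\item[$(b)$] A $2$-vertex in $D$ that is not plain is adjacent to a plain vertex or to a $2$-vertex in $W$.
\item[$(c)$] If $w$ has degree $2$ in $Z$ and lies in no cluster, then $t_w$ is a $2$-vertex or a neighbor of $w$ in $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $I'=(I\setminus\set{u_a : a\in A})\cup A$ is a packing, because $A$ is a packing and each $a\in A$ replaces $u_a$. Since $|I'|\le |I|$, we obtain $(a)$ and $|I'|=|I|$.

A $2$-vertex $v\in D$ that is not plain lies outside $N[I']$. As $I'$ has maximum size, $v$ has a neighbor in $N[I']\setminus I'$. Such a neighbor is a plain vertex, a $2$-vertex in $W$, or a leaf. It is not a leaf, since $v\notin R$. This proves $(b)$.

For $(c)$, note that $t_w$ is not a leaf, since $v_w\notin R$. Suppose that $t_w\in T$. If $t_w$ is adjacent to $w$, then it is one of the two neighbors of $w$ in $Z$. Otherwise $w$ is eligible and its partner lies outside $N[A]\cup N[w]$. The set $N[w]$ consists of the $2$-vertex $v_w\in D$ and three vertices of $T\setminus R$, so it is disjoint from $N[A]\cup R$. Hence $w$ can be added to $A$, a contradiction.
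\end{proof}

We now classify the vertices of $F$. Let $R_0\subseteq R$ consist of all vertices of $R$ with a neighbor in $T\setminus R$, together with exactly one end of each edge that has both ends in $R$. Every vertex of $R_0$ has exactly one neighbor in $T$, and that neighbor is not in $R_0$.

A \textit{cap} is a triangle of $F$ in which one vertex, the \textit{apex}, lies in $T\setminus R_0$, while each of the other two is a $2$-vertex or lies in $R_0$. The two edges of the cap at the apex are its \textit{sides}, and its third edge is the \textit{base}. The remaining edge at the apex is the \textit{stem}. A $2$-vertex or a vertex of $R$ has at most two neighbors in $F$ that are not leaves, so distinct caps are disjoint.

A vertex is \textit{thin} if it is a $2$-vertex, or if it lies in $R_0$ and is not incident with a stem. A \textit{center} is a vertex of $T$ that is neither thin nor an apex. Thus every vertex of $F$ is a leaf, a thin vertex, an apex, or a center.

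The \textit{star} of a center $p$ is the set of edges at $p$ that are neither edges of $Z$ nor stems. A vertex $w$ of degree $2$ in $Z$ is a center, and its star is $\set{wv_w}$. A \textit{link} is a path of $F$ between two distinct centers that has at most two internal vertices, all of them thin. It is \textit{direct}, \textit{short}, or \textit{long} if it has zero, one, or two internal vertices, respectively. A long link has a \textit{middle edge}.

\begin{lemma}
\label{lem:stars}
The following statements hold.
\begin{itemize}
\item[$(a)$] A thin vertex in $R$ has exactly one neighbor in $T$. This neighbor is a center or the apex of a cap containing the thin vertex.
\item[$(b)$] If each end of an edge is a center or an apex, then the edge lies in $Z$, or it is a stem joining an apex to a center in $R$.
\item[$(c)$] No two edges of one star conflict. The stars of two centers contain conflicting edges only if the centers are joined by a link. Each center is an end of at most three links.
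\end{itemize}
\end{lemma}

\begin{proof}
Statement $(a)$ follows from the definitions. For $(b)$, let the edge have an end in $R$. Then it has an end $r\in R_0$. Since $r$ is not thin, the edge is a stem, and $r$ is a center.

By $(b)$, every edge of the star of $p$ joins $p$ to a thin vertex or to a leaf. If two of these edges conflict, they lie in a triangle with two thin vertices. Then $p\notin R_0$, because a center in $R_0$ is incident with a stem and with a leaf. So $p$ is an apex, a contradiction. An edge joining an end of an edge in the star of $p$ to an end of an edge in the star of another center $q$ lies on a link between $p$ and $q$. Finally, a thin vertex has at most two neighbors in $F$ that are not leaves, so each edge at $p$ starts at most one link.
\end{proof}

A component $H$ of $F$ is \textit{tetrahedral} if it has four centers that are pairwise joined by links. In this case $H$ consists of the six links, which form a subdivision of $K_4$, and of leaves attached to thin vertices. Its centers lie outside $R$, and its direct links are exactly its edges in $Z$. By Lemma~\ref{lem:stars}$(a)$, every vertex of $R$ in $H$ lies on a long link, and each long link contains at most one such vertex.

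We call a component $H$ of $F$ \textit{exceptional} if one of the following holds.
\begin{itemize}
\item[(E1)] $H$ has two adjacent apexes. Then $H$ consists of two caps, their common stem, and possibly some leaves. The stem lies in $Z$ by Lemma~\ref{lem:stars}$(b)$.
\item[(E2)] $H$ is tetrahedral, and no two of its long links share a center. Then $H$ has at most two long links.
\end{itemize}

\begin{lemma}
\label{lem:plain}
Every exceptional component contains a plain vertex.
\end{lemma}

\begin{proof}
Suppose that an exceptional component $H$ has no plain vertex.

Assume (E1). Let $wvv'$ be a cap with stem $ww'$. The apex $w$ has a neighbor in $D$, say $v$. Then $v$ is a $2$-vertex adjacent to $u_a$ for some $a\in A$, and by Lemma~\ref{lem:A}$(b)$, $v'$ is a $2$-vertex in $W$. Hence both $w$ and $v_a$ replace $u_a$. The set $N[w]=\set{w,w',v,v'}$ consists of two vertices of $T\setminus R$ and two $2$-vertices, so it is disjoint from $N[v_a]=\set{v_a,u_a,a,t_a}$. This contradicts Observation~\ref{obs:replace}.

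Assume (E2). Each center is adjacent to a $2$-vertex in $D$, which by Lemma~\ref{lem:A}$(b)$ is adjacent to a $2$-vertex in $W$. So each center is an end of a long link whose first internal vertex lies in $D$ and whose second lies in $W$. These four links are distinct, a contradiction.
\end{proof}

\subsection{Proof}

The \textit{pendant edge} of a $2$-vertex is the edge joining it to $U$. For a component $H$ of $F$, a \textit{coloring of $H^+$} is a coloring of the edges of $H$ and of the pendant edges of its $2$-vertices that is correct at every edge of $H$. The edges between leaves and $U$ stay uncolored until the very end.

A coloring of $H^+$ is \textit{standard} if the pendant edges have colors in $P$ and the edges of $H$ outside $Z$ have colors in $Q$. We first show that every non-exceptional component has a standard coloring, beginning with the palette $P$. An edge of $Z$ is \textit{triangular} if its ends have a common neighbor that is a $2$-vertex.

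\begin{claim}
\label{cl:P}
For every component $H$ of $F$ there is a set $X$ of edges of $Z\cap H$ with the following properties.
\begin{itemize}
\item[$(a)$] Every edge of $X$ is non-triangular and lies on a cycle of $Z$ that is not contained in a cluster. No two edges of $X$ are adjacent or conflict.
\item[$(b)$] The pendant edges of $H$ and the edges of $(Z\cap H)-X$ can be colored from $P$ so that the coloring is correct at every edge of $H$.
\end{itemize}
\end{claim}

\begin{proofclaim}
We call the edges of $X$ \textit{cuts}. For $p\in T$, let $P(p)$ be the set of colors that we put on the edges of $Z-X$ at $p$, so $|P(p)|\le2$. We color $(Z\cap H)-X$ so that conflicting edges get distinct colors and the following conditions hold.
\begin{itemize}
\item[(P1)] If a $2$-vertex has neighbors $p,q\in T$, then $P(p)\cup P(q)\neq P$.
\item[(P2)] If two adjacent $2$-vertices have their other neighbors $p$ and $q$ in $T$, then $P(p)$ and $P(q)$ are not the same set of size $2$.
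\end{itemize}

This is enough. Indeed, it then remains to color the $2$-vertices properly from $P$ so that a neighbor of $p\in T$ avoids $P(p)$, and to give each pendant edge the color of its $2$-vertex. The $2$-vertices induce cycles and paths, and only the ends of the paths have neighbors in $T$. Cycles are $3$-colorable. Paths with one or two vertices are colorable by (P1) and (P2). On a longer path, we color the two ends first and the other vertices greedily.

In a cluster, color an edge of $Z$ between $S_i$ and $S_j$ with the element of $P\setminus\set{i,j}$. By Lemma~\ref{lem:cluster}, conflicting edges get distinct colors. Moreover, (P1) holds at $v_i$, because the color $i$ appears at neither vertex of $S_i$.

Condition (P1) is automatic unless $p$ or $q$ has degree $2$ in $Z$. So by Lemma~\ref{lem:A}$(c)$, its only remaining instances ask that a triangular edge outside the clusters and the edges of $Z$ adjacent to it do not use all three colors. Condition (P2) is automatic unless $p$ and $q$ both have degree $2$ in $Z$. In that case we call $p$ and $q$ \textit{mates}. Mates are distinct and lie in no cluster. A vertex has at most one mate, and an end of a triangular edge has none.

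We treat the components of $Z\cap H$ outside the clusters one at a time. The edges $e_1,e_2,\dots$ of a path can be colored greedily in this order, as follows. Let $w$ be the common vertex of $e_{k-1}$ and $e_k$. The edge $e_k$ avoids the color of $e_{k-2}$ and at most one further color:
\begin{itemize}
\item if $w$ has a mate whose two edges are already colored, it avoids the color, if any, that would violate (P2);
\item if $e_{k-1}$ is triangular and its color differs from that of $e_{k-2}$, it avoids the third color.
\end{itemize}

Now consider a cycle with consecutive edges $e_1,\dots,e_n$.

Suppose first that it has a triangular edge, say $e_1$. Then $e_2$ and $e_n$ are not triangular, and we make $e_n$ a cut. Color $e_2,\dots,e_{n-1}$ as a path, and then color $e_1$ avoiding the colors, if any, of $e_3$ and $e_{n-1}$. Condition (P1) holds for $e_1$ because $e_n$ is a cut, and the ends of $e_1$ have no mates.

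Suppose next that the cycle has no triangular edge.
\begin{itemize}
\item If $n\le4$, make $e_n$ a cut and color $e_1,\dots,e_{n-1}$ as a path. For $n=3$, the edge $e_2$ avoids the color of $e_1$ in place of that of the nonexistent edge $e_0$.
\item If $n=5$, make $e_5$ a cut, give one color to $e_1$ and $e_2$, and give another color to $e_3$ and $e_4$. Only one vertex of the cycle meets two colors, and we choose the two colors so that (P2) holds there.
\item If $n\ge6$, make $e_3$ and $e_n$ cuts and color $e_4,\dots,e_{n-1}$ as a path. Color $e_1$ avoiding the color of $e_{n-1}$. Finally, color $e_2$ avoiding the color of $e_4$ and the color, if any, that would violate (P2) at the common vertex of $e_1$ and $e_2$.
\end{itemize}
As $Z$ is an induced subgraph, edges in different components of $Z$ do not conflict. Hence $(a)$ holds as well.
\end{proofclaim}

\begin{claim}
\label{cl:standard}
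If $H$ is a non-exceptional component of $F$, then $H^+$ has a standard coloring.
\end{claim}

\begin{proofclaim}
Take the cuts and the partial coloring from Claim~\ref{cl:P}. It remains to color the cuts and the edges of $H$ outside $Z$ from $Q$. In this proof we count only colors from $Q$.

\medskip\noindent
\textit{Case 1: $H$ is not tetrahedral.} Form the graph on the centers of $H$ in which two centers are adjacent if a link joins them. By Lemma~\ref{lem:stars}$(c)$ it is subcubic, and it has no component $K_4$. By Theorem~\ref{thm:brooks} it has a proper coloring from $Q$. Give all edges of each star the color of its center. By Lemma~\ref{lem:stars}$(c)$, conflicting edges get distinct colors.

We color the remaining edges in five steps, checking each time that at most two colors are forbidden.

\begin{itemize}
\item[$(i)$] \textit{The cuts.} Let $ww'$ be a cut, and let $x$ be the other neighbor of $w$ in $Z$. By Lemma~\ref{lem:A}$(c)$ and since $ww'$ is not triangular, $t_w$ is a $2$-vertex or $t_w=x$. In the former case $v_wt_w$ is still uncolored. As cuts do not conflict, the only color seen from $w$ is that of the star of $x$. The same argument applies to $w'$.

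\item[$(ii)$] \textit{The edges with two thin ends, other than bases.} Let $pq$ be such an edge. Besides $q$, the vertex $p$ has at most one neighbor $p'$ in $F$ that is not a leaf. If $p'$ is thin, at most one edge at $p'$ other than $pp'$ is colored. If $p'$ is an apex, no edge at $p'$ has a color from $Q$ yet. If $p'$ is a center, then either only the color of its star is seen, or $p'$ meets exactly one cut and its star is $\set{pp'}$. So at most one color is seen from $p$, and likewise from $q$.

\item[$(iii)$] \textit{One side of each cap, and with the same color its stem, if the stem is not in $Z$.} These two edges do not conflict. Let $wt$ be the stem, with $w$ the apex. All colored edges that conflict with the side are at $t$, and all that conflict with the stem are at neighbors of $t$ other than $w$. The vertex $t$ is not an apex, since $H$ is not exceptional, and it is not a thin vertex of $R$. This leaves four possibilities.
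\begin{itemize}
\item If $t$ is a leaf, nothing is forbidden.
\item If $t$ is a center outside $R$, then $wt\in E(Z)$ and $t$ lies on a path component of $Z$. Only the color of the star of $t$ is forbidden.
\item If $t$ is a center in $R$, its other neighbors are a leaf and a vertex $n$ of degree at most $2$ in $F$. Only the color of the star of $t$ and that of the other edge at $n$ are forbidden.
\item If $t$ is a $2$-vertex with other neighbor $t'$, all forbidden colors appear at $t'$. At most two colors appear there. This is clear if $t'$ is thin or an apex. A center meets the color of its star and at most one cut or stem outside $Z$.
\end{itemize}

\item[$(iv)$] \textit{The second side and then the base of each cap.} For the second side, the forbidden colors are that of the first side and those on the edges at $t$ other than the stem. In each of the four cases above, the latter edges carry at most one color. For the base, only the colors of the two sides are forbidden.

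\item[$(v)$] \textit{The edges joining a thin vertex $r$ to a leaf.} If $r$ lies in a cap, only the colors of the two sides can be forbidden. Otherwise, by Lemma~\ref{lem:stars}$(a)$, the neighbor $y$ of $r$ in $T$ is a center. Being adjacent to $r$ and to a vertex of $D$, the vertex $y$ meets no cut. It meets no stem outside $Z$ either, since in that case it would lie in $R$ and have two neighbors in $T$. So $y$ contributes only the color of its star. The third neighbor of $r$ has degree at most $2$ in $F$ and contributes at most one color.
\end{itemize}

\noindent
\textit{Case 2: $H$ is tetrahedral.} As $H$ is not exceptional, some center $z$ is an end of two long links. Name the other centers $p_4$, $p_5$, $p_6$, and give the star of $p_i$ the color $i$. A cycle of $Z$ in $H$ avoids $z$, so it can only be the triangle $p_4p_5p_6$. If there is a cut, then this triangle is not in a cluster, and by Lemma~\ref{lem:A}$(c)$ all three links at $z$ are long.

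Suppose that all three links at $z$ are long. Choose the names so that the cut, if there is one, is $p_4p_5$, and color it $4$. On the links from $z$ to $p_4$, $p_5$, $p_6$, color both the edge at $z$ and the middle edge with $5$, $6$, $4$, respectively. The cut conflicts only with edges of colors $5$ and $6$.

Otherwise, let the links from $z$ to $p_5$ and $p_6$ be the long ones. Color their edges at $z$ with $6$ and $5$, respectively, and color both their middle edges with $4$. If the link from $z$ to $p_4$ is short, color its edge at $z$ with $5$.

In both situations, the following holds on each long link from $z$ to $p_i$. The edge at $z$ and the middle edge avoid the color $i$, and the middle edge avoids the colors of the other two edges at $z$. On a short or direct link from $z$ to $p_4$, the color $4$ does not appear at $z$. So conflicting edges have distinct colors.

Each remaining middle edge sees only the colors of two stars and can be colored. Finally, consider an edge joining a thin vertex $r$ to a leaf. If $r$ is adjacent to $z$, give it the color of the middle edge at $r$. Otherwise at most two colors are forbidden for it, as in step $(v)$.
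\end{proofclaim}

An exceptional component is allowed to use one color of $P$ near a prescribed vertex of $I$. For $u\in I$ and $c\in P$, a coloring of $H^+$ is a \textit{$(u,c)$-coloring} if
\begin{itemize}
\item the pendant edges have colors in $P\setminus\set{c}$, and
\item every edge of $H$ outside $Z$ either has a color in $Q$, or has color $c$ and joins a neighbor of $u$ to a vertex of $T\setminus R$.
\end{itemize}

\begin{claim}
\label{cl:exceptional}
Let $H$ be an exceptional component, let $u\in I$ be adjacent to a plain vertex of $H$, and let $c\in P$. Then $H^+$ has a $(u,c)$-coloring.
\end{claim}

\begin{proofclaim}
Write $P=\set{c,c',c''}$. We color the edges of $H$ from $Q\cup\set{c}$, except that under (E2) one direct link may get $c'$.

The pendant edges can then be colored as follows. The $2$-vertices of $H$ induce paths with at most two vertices. No two adjacent $2$-vertices both have a neighbor on the edge of color $c'$, because only one link joins the ends of that edge. So we can color the $2$-vertices properly with $c'$ and $c''$, using $c''$ on those with such a neighbor, and give each pendant edge the color of its $2$-vertex. It therefore suffices to color the edges of $H$.

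\medskip\noindent
\textit{Case 1: $H$ satisfies {\rm (E1)}.} Let the caps be $wvv'$ and $w'zz'$, where $w$ and $w'$ are the apexes and $v\in N(u)$. Color $wv$ and $ww'$ with $c$. Color $wv'$, $vv'$, $w'z$, $w'z'$, $zz'$ with $4$, $5$, $5$, $6$, $4$, respectively. Give each edge at a leaf the color of the adjacent base. This coloring is correct at every edge of $H$.

\medskip\noindent
\textit{Case 2: $H$ satisfies {\rm (E2)}, and a neighbor $v$ of $u$ lies on a short link.} Let $p$ and $q$ be the ends of this link, and let $s$ and $t$ be the other centers. Color $vp$ and $vq$ with $c$; they do not conflict, as $p$ and $q$ are not adjacent. If $st$ is an edge, color it $c'$.

Color the other edges at $s$ with $4$ and the other edges at $t$ with $5$. Every cycle of $H-v$ contains both $s$ and $t$, so no two edges of the same color conflict. In $H-v$, every vertex other than $s$ and $t$ has at most two neighbors that are not leaves. Color first the remaining edges that are not incident with leaves. Each sees at most one color of $Q$ from each of its ends. Then color the edges at leaves. For an edge joining $r$ to a leaf, each of the other two neighbors of $r$ contributes at most one color of $Q$.

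\medskip\noindent
\textit{Case 3: $H$ satisfies {\rm (E2)}, and all neighbors of $u$ in $H$ lie on long links.} We first show that $H$ meets no cluster. Suppose that it meets a cluster $S$, with the notation of Lemma~\ref{lem:cluster} for $w_1$, $w_2$, and the $v_i$. Then $H$ contains $S\cup\set{v_1,v_2,v_3}$, as this set induces a connected subgraph of $F$. Since $|S|=6$ and $S\subseteq T$, the set $S$ consists of the four centers and of two vertices of $R$, one on each of two long links. A vertex of $S_i\cap R$ is adjacent to $v_i$, which is not a leaf. So the $2$-vertex on each long link is one of the $v_i$, and hence $N(u)=\set{v_1,v_2,v_3}$. But $v_1$ lies on a short link between the centers $w_1$ and $w_2$, a contradiction.

There is no triangular edge in $H$. So by Lemma~\ref{lem:A}$(c)$, if a center has degree $2$ in $Z$, then its third link is long.

Let $v$ be a neighbor of $u$ in $H$, let $qvv'p$ be its link, and let $s$ and $t$ be the other centers. Color $qv$ with $c$. Color the rest of the star of $q$ and the star of $p$ with $4$, the star of $s$ with $5$, and the star of $t$ with $6$. The only conflict between the stars of $p$ and $q$ involves $qv$, so no two edges of the same color conflict.

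If neither $s$ nor $t$ has degree $2$ in $Z$, color all edges of $Z\cap H$ with $c$. A conflict between two edges of color $c$ would pass through an edge of $Z$. That edge has an end in $\set{s,t}$, and this end would have degree $2$ in $Z$. So there is no such conflict.

Otherwise, say that $s$ has degree $2$ in $Z$. Its long link is disjoint from the link between $p$ and $q$, so it ends in $t$, and $sp,sq\in E(Z)$. Color all edges of $Z$ at $q$ with $c$. The edges of color $c$ all meet $q$, and no two of them lie in a triangle. If $pt$ is not an edge, color $sp$ with $c'$. If $pt$ is an edge, color $pt$ with $c'$ and $sp$ with $5$. In the latter case, the colored edges that conflict with $sp$ and have colors in $Q$ lie in the stars of $q$ and $t$. Moreover, the stars of $p$ and $s$ then consist only of their edges on the long links.

Consequently, each middle edge sees at most one color of $Q$ from each of its ends, and it can be colored. Finally, consider an edge joining $r\in R$ to a leaf. The center adjacent to $r$ has degree at most $1$ in $Z$, so the only color of $Q$ it meets is that of its star. The third neighbor of $r$ contributes at most one color. So this edge can be colored too.
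\end{proofclaim}

We now assemble the coloring of $G$. Give each non-exceptional component of $F$ a standard coloring, using Claim~\ref{cl:standard}. Then repeat the following step as long as some exceptional component is uncolored.

By Lemma~\ref{lem:plain}, such a component contains a plain vertex. Let $u$ be its neighbor in $I$; we say that $u$ is \textit{selected}. All three neighbors of $u$ are plain, and at most two edges at $u$ are colored so far. Choose a color $c_u\in P$ that does not appear on them. Using Claim~\ref{cl:exceptional}, give a $(u,c_u)$-coloring to \emph{every} uncolored component that contains a neighbor of $u$. After this step all three edges at $u$ are colored, so $u$ is never selected again, and none of these edges has color $c_u$.

When the process ends, only the edges between leaves and $U$ are uncolored, and the coloring is correct at every edge of $F$. It also has the following property:
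\begin{equation}
\label{eq:special}
\parbox{0.85\textwidth}{if an edge of $F$ has a color in $P$ and an end $v\notin T\setminus R$, then $v$ is adjacent to a selected vertex $u$ and the color is $c_u$.}
\end{equation}
Consider an edge $zv$ with $z\in U$. The colored edges at $z$ are pendant edges and have colors in $P$. The colored edges at $v$ other than $zv$ lie in $F$. By~\eqref{eq:special}, they have colors in $Q$, unless $z$ is selected and the color is $c_z$, which does not appear at $z$. Hence the coloring is correct at $zv$.

It remains to color $av_a$ and $u_av_a$ for each $a\in A$. By Lemma~\ref{lem:A}$(a)$, the neighbors of $a$ and of $u_a$ other than $v_a$ are $2$-vertices, and none of them is plain. So by~\eqref{eq:special}, all edges of $F$ at these vertices have colors in $Q$. The same holds for all edges at $t_a\in R$.

Therefore the only edges that conflict with $av_a$ and do not have a color in $Q$ are the two pendant edges at $u_a$. Likewise, for $u_av_a$ they are the two pendant edges at $a$. In particular, no two uncolored edges conflict, and each of them has an available color in $P$. This gives an injective edge-coloring of $G$ from $P\cup Q$ and completes the proof of Theorem~\ref{thm:main}. \qed

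\section{Further Work}
\label{sec:conc}

Our proof uses the optimality of $I$ only to exclude explicitly described better packings. One may therefore start from any packing and restart whenever one of these appears. There are $O(|V(G)|^2)$ restarts, so the coloring can be found in polynomial time.

For bipartite graphs, a bound smaller by one is expected. Our argument does not give it, since we use three colors from each palette also in that case.

\begin{conjecture}[Ferdjallah, Kerdjoudj \& Raspaud~\cite{FKR}]
Every bipartite subcubic graph $G$ satisfies $\inj(G)\le5$.
\end{conjecture}

This bound would be tight~\cite{FKR}. More generally, Foucaud, Hocquard, and Lajou~\cite{FHL} suggested that six colors may be needed only for the two known examples.

\begin{question}[Foucaud, Hocquard \& Lajou~\cite{FHL}]
Are $K_4$ and the $3$-prism the only connected subcubic graphs with injective chromatic index $6$?
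\end{question}

Finally, the list version of injective edge-coloring was proposed in~\cite{FKR}. Both the splitting of the palette and the monochromatic stars require all edges to have the same list, so our proof leaves the following open.

\begin{question}
Does every subcubic graph admit an injective edge-coloring from any lists of size $6$?
\end{question}

\end{document}
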